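\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\Ht}{\tilde{\mathcal H}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Classification of Hermitian Quasi Exactly Solvable Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all hermitian {\em quasi exactly solvable\/} `discrete' quantum
mechanical Hamiltonians of one degree of freedom that preserve the polynomials of
degree at most $M\ge2$ in $x$, $x^2$ or $\cos x$. The existence of a pseudo ground
state is decided by the positions of the zeros of the potential function. The list
contains new Hamiltonians with a potential function of degree six, and eight parameter
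deformations of the Wilson and Askey-Wilson systems. These go beyond the degree limits
expected by Sasaki, and no higher degree is possible. When the pseudo ground state
decays exponentially, or the interval is finite, the exactly calculable levels are
distinct and are the lowest ones.
\end{abstract}

\section{Introduction}

A quantum mechanical system is Quasi Exactly Solvable (QES) when a finite part of its
spectrum can be computed by linear algebra \cite{Ush,turb}. Two things must be checked
for such a system. The first is algebraic: an operator must preserve a finite
dimensional space of polynomials. The second is analytic: the operator must be
equivalent to a hermitian Hamiltonian for which these polynomials give normalisable
states. For the ordinary Schr\"odinger equation the first problem was solved by
Turbiner \cite{turb} and the second by Gonz\'alez-L\'opez, Kamran and Olver \cite{GKO}.

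In `discrete' quantum mechanics the Schr\"odinger equation is a difference equation
with imaginary shifts, specified by a potential function $V$. Sasaki \cite{S1} found
five hermitian QES Hamiltonians of this kind. In them $V$ is a product of $n=3$ or $4$
factors $a_j+ix$, a product of $n=5$ or $6$ such factors divided by $2ix(2ix+1)$, or a
five parameter deformation of the Askey-Wilson potential. He considered it highly
unlikely that $n\ge5$ in the first form, or $n\ge7$ in the second, could give a QES
system. He also left open whether an additive cubic deformation has a pseudo ground
state. A sixth example \cite{S2}, multi-particle versions \cite{OSmulti} and Bethe
ansatz solutions \cite{SYZ} followed.

The algebraic problem is now well understood. Odake and Sasaki \cite{OS} introduced a
general potential function of degree $L$ in a sinusoidal coordinate, and showed that
$L=3,4$ give invariant polynomial subspaces while $L\ge5$ does not. Such operators are
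related to quantum and Sklyanin algebras \cite{WZ,RR,GTVZ}, to Heun operators
\cite{BTVZ} and to degenerations of van Diejen's operator \cite{TVZ}, whose elliptic
form preserves spaces of theta functions \cite{Kom}. The analytic problem is different.
It is stressed in \cite{OS} that a pseudo ground state need not exist for these
operators. We know of no criterion for its existence, and of no hermitian realisation
of the $L=4$ operators on the intervals used in \cite{S1}.

In the present paper we solve the analytic problem for the three coordinates of
\cite{S1}. Theorem \ref{T1} gives necessary and sufficient conditions for hermiticity,
with no regularity assumed of the pseudo ground state. It produces hermitian QES
Hamiltonians with $n=6$ in the first form above and $n=8$ in the second, with
arbitrarily many exact levels. They require one or two of the $a_j$ to lie outside the
right half plane. Theorem \ref{T2} locates the exact levels in the spectrum. We also
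settle the additive cubic deformation.

Two of our tools have precedents. Neretin \cite{Ner} proved the symmetry of difference
operators for weights that are ratios of gamma functions. The description of all weights
as periodic multiples of one weight parallels the classification of positive traces by
Etingof, Klyuev, Rains and Stryker \cite{EKRS} and by Klyuev \cite{Kl}.

Section \ref{general} lists the operators with an invariant subspace and states the two
theorems. Section \ref{examples} displays the new Hamiltonians. Section \ref{herm}
contains the proofs of the theorems. We close with a summary and some comments.

\section{Quasi Exactly Solvable Hamiltonians}\label{general}

\subsection{General Setting}

We treat three cases, each with an interval $I$, a coordinate $\eta$ and a step $\gamma$:
\[
\begin{array}{llll}
(a)& I=\mathbb R,& \eta=x,& \gamma=1,\\
(b)& I=(0,\infty),& \eta=x^2,& \gamma=1,\\
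(c)& I=(0,\pi),& \eta=z+z^{-1},\ \ z=e^{-ix},& \gamma>0,\ \ q=e^{-\gamma}.
\end{array}
\]
We write $y=ix$, $f_\pm(x)=f(x\pm i\gamma)$ and $f^*(x)=\overline{f(\bar x)}$. The
operator acting on the polynomial part of the wavefunction is
\begin{equation}
\Ht f=V(f_--f)+V^*(f_+-f)+\alpha f .\label{Ht}
\end{equation}
Here $V\not\equiv0$ is a complex function on $I$ and the compensation term $\alpha$ is
real. Let $\cV_M$ be the space of polynomials of degree at most $M$ in $\eta$, and
$\cV_\infty$ that of all polynomials in $\eta$. We assume $M\ge2$, since two exact levels
leave an arbitrary function in $V$.

Hermiticity on $\cV_M$ alone would restrict only finitely many moments of the weight, so
we add a space $\cT$ of test functions. In $(a)$ it consists of the functions holomorphic
in $|\im x|<2$ that decrease there uniformly faster than any power of $|x|$. In $(b)$ it
consists of the even ones among them. In $(c)$ we take $\cT=\cV_\infty$.

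Suppose $\Ht\cV_M\subseteq\cV_M$. A {\em weight\/} is a measurable function $w\ge0$, not
zero almost everywhere, such that $\cV_M\subset L^2(I,w\,dx)$ and
\begin{equation}
\int_I \bar g\,(\Ht f)\,w\,dx=\int_I\overline{(\Ht g)}\,f\,w\,dx,\qquad
f,g\in\cV_M+\cT .\label{sym}
\end{equation}
We call $\Ht$ {\em admissible\/} if it has a weight. Then $\phi_0=\sqrt w$ is the
{\em pseudo ground state\/} and $\mathcal H=\phi_0\circ\Ht\circ\phi_0^{-1}$ is a
hermitian QES Hamiltonian. We shall see that every weight obeys $(Vw)_+=V^*w$. This is
the square of the equation $A\phi_0=0$ of \cite{S1}, so $\mathcal H$ has the usual form
\[
\mathcal H=\sqrt V\,e^{-i\gamma\partial_x}\sqrt{V^*}
+\sqrt{V^*}\,e^{i\gamma\partial_x}\sqrt V-V-V^*+\alpha .
\]

\subsection{Invariant Polynomial Subspaces}

The following list is in substance that of \cite{OS}. We derive it without an ansatz
for $V$, in the form needed later.

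\begin{proposition}
$\Ht\cV_M\subseteq\cV_M$ holds if and only if, up to a constant in $\alpha$,
\begin{align}
(a)\quad&V=\sum_{k=0}^4v_kx^k,\qquad v_4\in\mathbb R,\qquad \im v_3=(M-1)v_4,\notag\\
&\alpha=-M(M-1)v_4x^2+M\bigl[(M-1)\re v_3-2\im v_2\bigr]x;\label{Pa}\\
(b)\quad&V=\frac{Q(y)}{2y(2y+1)},\qquad Q=\sum_{k=0}^8Q_ky^k,\qquad Q_7=(2-2M)Q_8,\notag\\
&\alpha=M(M-1)Q_8x^4+M\bigl[Q_5+(M-1)Q_6-(M-1)^3Q_8\bigr]x^2;\label{Pb}\\
(c)\quad&V=\frac{Q(z)}{(1-z^2)(1-qz^2)},\qquad Q=\sum_{k=-2}^6Q_kz^k,\qquad
Q_6=q^{2-2M}Q_{-2},\notag\\
&\alpha=(1-q^{-M})(1-q^{1-M})Q_{-2}\,\eta^2
+(1-q^M)(q^{-1}Q_5-q^{-M}Q_{-1})\,\eta .\label{Pc}
\end{align}
All the coefficients $Q_k$ are real.
\end{proposition}

\begin{proof}
From \eqref{Ht} we have
\[
V(\eta_--\eta)(\eta_--\eta_+)\,\eta_-^m
=\Ht\eta^{m+2}-(\eta+\eta_+)\Ht\eta^{m+1}+\eta\eta_+\Ht\eta^m ,
\]
and the same identity for $V^*$ with $\eta_+$ and $\eta_-$ exchanged. Assume invariance.
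The case $m=0$ shows that $V(\eta_--\eta)(\eta_--\eta_+)$ is a polynomial in $x$, or a
Laurent polynomial in $z$. The case $m=M-2$ shows that it is $O(\eta^4)$ as
$\eta\to\infty$. In $(b)$ and $(c)$ the exchange amounts to $x\to-x$, so
$V^*(x)=V(-x)$. This gives the stated form of $V$, apart from the conditions on the top
coefficients. Also $\alpha=\Ht1$ is a polynomial in $\eta$.

For $V$ of this form, $\Ht-\alpha$ preserves $\cV_\infty$. Indeed in $(b)$ and $(c)$ the
factor $f_--f$ cancels the non-real poles of $V$, and the simple real poles cancel by
evenness. In $(a)$,
\[
(\Ht-\alpha)f=\re V\,(-f''+\tfrac1{12}f''''-\cdots)+\im V\,(2f'-\tfrac13f'''+\cdots).
\]
The terms of degree $m+3$ in $\Ht x^m$, for $m=M$ and $M-1$, force $\im v_4=0$. In all
cases we then have
\[
(\Ht-\alpha)\eta^m=A_m\eta^{m+2}+B_m\eta^{m+1}+\mbox{lower terms}.
\]
Hence invariance is equivalent to $A_M=A_{M-1}$ and
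$\alpha=-A_M\eta^2-B_M\eta+\mbox{const}$. The coefficients are
\[
\begin{array}{lll}
(a)&A_m=2m\im v_3-m(m-1)v_4,&B_m=2m\im v_2-m(m-1)\re v_3,\\[2pt]
(b)&A_m=mQ_7+d_1Q_8,&B_m=-(mQ_5+d_1Q_6+d_2Q_7+d_3Q_8),\\[2pt]
(c)&A_m=(1-q^m)(q^{-m}Q_{-2}-q^{-1}Q_6),&B_m=(1-q^m)(q^{-m}Q_{-1}-q^{-1}Q_5).
\end{array}
\]
In $(c)$ they come from the expansion at $z=\infty$. In $(b)$ they come from
\[
\frac{(y+1)^{2m}-y^{2m}}{2y+1}
=y^{2m-2}\Bigl(m+\frac{d_1}y+\frac{d_2}{y^2}+\frac{d_3}{y^3}+\cdots\Bigr),
\]
with $d_1=m(m-1)$, $d_2=d_1(4m-5)/6$ and $d_3=d_1(m-1)(m-2)/3$. Substitution gives
\eqref{Pa}--\eqref{Pc}.
\end{proof}

\subsection{Pseudo Ground States}

Multiplying $\Ht$ by a non-zero real constant, we normalise and factorise $V$ or $Q$ as
\begin{align}
(a)\quad&V=e^{-i\beta}\prod_{j=1}^r(a_j+ix)\prod_{k=1}^l(b_k-ix),\qquad
-\frac\pi2<\beta\le\frac\pi2,\label{Fa}\\
(b)\quad&Q=\prod_{j=1}^r(a_j+ix)\prod_{k=1}^l(b_k-ix),\label{Fb}\\
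(c)\quad&Q=z^{-\kappa}\prod_{j=1}^r(1-a_jz)\prod_{k=1}^l(1-b_k/z),\qquad
\kappa\in\mathbb Z.\label{Fc}
\end{align}
In $(a)$ and $(b)$ we require $\re a_j>0$ and $\re b_k\ge0$. In $(c)$ we require
$0<|a_j|<1$ and $0<|b_k|\le1$. There is one exception. If $Q$ vanishes at an end point
of $I$, one zero there is counted among the $a_j$, as $a_j=0$ in $(b)$ or $a_j=\pm1$ in
$(c)$. In $(b)$ and $(c)$ each of the two sets of parameters is closed under conjugation.

For $(a)$ and $(b)$ we define
\[
n=r+l,\quad \nu=r-l,\quad s=\sum_j\re a_j-\sum_k\re b_k,\quad
\tau=\sum_j\im a_j+\sum_k\im b_k ,
\]
and we put $\beta=0$ in $(b)$. The conditions of the Proposition now read as follows.
\begin{itemize}
\item In $(a)$: $n\le2$; or $n=3$ and $\beta=\pi/2$; or $n=4$, $\beta=0$ and $s=1-M$.
\item In $(b)$: $n\le6$; or $n=8$ and $s=2-2M$.
\end{itemize}

The candidate weight is
\begin{align}
(a)\quad&w_0=e^{2\beta x}\,
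\frac{\prod_j\Gamma(a_j+ix)\Gamma(\bar a_j-ix)}
{\prod_k\Gamma(1+b_k-ix)\Gamma(1+\bar b_k+ix)},\label{wa}\\
(b)\quad&w_0=\mbox{the same expression divided by }\Gamma(2ix)\Gamma(-2ix),\label{wb}\\
(c)\quad&w_0=\frac{(z^2,z^{-2};q)_\infty\prod_k(qb_kz,qb_k/z;q)_\infty}
{\prod_j(a_jz,a_j/z;q)_\infty},\label{wc}
\end{align}
where $(u,v;q)_\infty=\prod_{m\ge0}(1-uq^m)(1-vq^m)$. The {\em standard weight\/} is $w_0$
in $(a)$ and $(b)$. In $(c)$ it is $w_0\vartheta^{2\kappa}$, with
$\vartheta=(-q^{1/2}z,-q^{1/2}/z;q)_\infty$. It is strictly positive on $I$.

\begin{theorem}\label{T1}
Let $\Ht\cV_M\subseteq\cV_M$ with $M\ge2$. Then $\Ht$ is admissible if and only if one
of the following holds:
\[
\begin{array}{ll}
(a1)&2|\beta|<\pi\nu;\\
(a2)&2|\beta|=\pi\nu,\quad n\le3,\quad 2M+2s<n-1;\\
(a3)&n=4,\quad \nu=0,\quad \tau=0;\\
(b1)&\nu\ge3;\\
(b2)&\nu=2,\quad n\le6,\quad 4M+2s<n-2;\\
(c1)&\kappa\ge0.
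\end{array}
\]
In every admissible case the standard weight is a weight.
\end{theorem}

The possible pairs $(r,l)$ in $(a)$ and $(b)$ are therefore
\[
\begin{array}{llll}
(a1)&(1,0),\ (2,0),\ (3,0),\ (3,1),\qquad&(b1)&(3,0),\ (4,0),\ (5,0),\ (6,0),\\
(a2)&(1,1),\ (2,1),&&(4,1),\ (5,1),\ (7,1),\ (6,2),\\
(a3)&(2,2),&(b2)&(3,1),\ (4,2).
\end{array}
\]
Each pair occurs for every $M$. All the examples of \cite{S1,S2} have $l=0$.

\begin{theorem}\label{T2}
In the cases $(a1)$, $(b1)$ and $(c1)$, take the normalisation \eqref{Fa}--\eqref{Fc} and
the standard weight. Then $\mathcal H$ is hermitian and bounded below on the dense domain
$\phi_0\cV_\infty$. Its eigenvalues on $\phi_0\cV_M$ are distinct,
$\mathcal E_0<\dots<\mathcal E_M$. On the orthogonal complement of $\phi_0\cV_M$, the
spectrum of the Friedrichs extension lies in $[\mathcal E_M,\infty)$.
\end{theorem}

\section{New Examples}\label{examples}

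\subsection{Eight Parameter Deformation of the Wilson System}

Take $\re a_j>0$ and $\re b_k>0$, with both sets closed under conjugation, and put
\begin{equation}
V=\frac{(b_1-ix)(b_2-ix)\prod_{j=1}^6(a_j+ix)}{2ix(2ix+1)},\qquad
b_1+b_2=\sum_{j=1}^6a_j+2M-2 .\label{W8}
\end{equation}
The compensation term is \eqref{Pb} with $Q_8=1$, so it is quartic in $x$. The pseudo
ground state is
\[
\phi_0=\frac{\prod_{j=1}^6|\Gamma(a_j+ix)|}
{|\Gamma(2ix)\,\Gamma(1+b_1-ix)\,\Gamma(1+b_2-ix)|},\qquad
\phi_0^2\sim\mbox{const}\cdot x^{-4M-3}e^{-2\pi x}\quad(x\to\infty).
\]
This is case $(b1)$. The Hamiltonian is hermitian, and its $M+1$ lowest levels are
exactly calculable.

The same holds with seven factors $a_j+ix$ and one factor $b-ix$, where
$b=\sum_ja_j+2M-2$. Dividing that Hamiltonian by $a_7b$ and letting $a_7\to\infty$ gives
the six parameter system of \cite{S1}. By the Proposition, numerators of degree $7$ or of
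degree at least $9$ are impossible.

\subsection{Eight Parameter Deformation of the Askey-Wilson System}

Take $|a_j|<1$ and $|b_k|<1$, with both sets closed under conjugation, and put
\begin{equation}
V=\frac{(1-b_1/z)(1-b_2/z)\prod_{j=1}^6(1-a_jz)}{(1-z^2)(1-qz^2)},\qquad
a_1a_2\cdots a_6=q^{2-2M}b_1b_2 .\label{AW8}
\end{equation}
The compensation term \eqref{Pc} contains $\cos2x$ as well as $\cos x$. Here $\kappa=0$,
so $\phi_0^2$ is \eqref{wc} and both theorems apply. The five parameter system of
\cite{S1} is the special case $a_6=b_1=b_2=0$.

\subsection{Potential Function of Degree Six on the Line}

The first two examples of \cite{S1} live on the whole line and preserve the parity sector
$\mathcal W_N=\mbox{Span}[x^N,x^{N-2},\dots]$. Let $V$ be a polynomial and let
$\dim\mathcal W_N\ge3$. For even $N$, invariance of $\mathcal W_N$ is case $(b)$ of the
Proposition with $Q=2y(2y+1)V$. For odd $N$, the operator $x^{-1}\circ\Ht\circ x$ is in
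case $(b)$ with $Q=2(y+1)(2y+1)V$. Hence $V=\sum_kp_ky^k$ has real coefficients, and its
degree is at most $4$ or exactly $6$.

Degree six does occur. We have
\[
(\Ht-\alpha)y^m=2\sum_{j\ge1}\binom mj\sum_{k\equiv j\ ({\rm mod}\ 2)}p_k\,y^{m-j+k}.
\]
Cancelling the terms above degree $N$, for $m=N$ and $m=N-2$, gives $p_5=(\frac32-N)p_6$
and
\begin{equation}
\alpha=N(N-2)p_6x^4+N\bigl[2p_3+(N-1)p_4-\tfrac14(N-1)^2(N-2)p_6\bigr]x^2 .\label{al6}
\end{equation}
The condition on $p_5$ is met by
\begin{equation}
V=(b_1-ix)(b_2-ix)\prod_{j=1}^4(a_j+ix),\qquad b_1+b_2=\sum_{j=1}^4a_j+N-\tfrac32,
\label{V6}
\end{equation}
with $\re a_j>0$, $\re b_k>0$ and both sets closed under conjugation. The weight
\eqref{wa} has $\beta=0$ and $\nu=2$, so it is even and decays exponentially. By
\eqref{flux} below, $\mathcal H$ is hermitian on $\phi_0$ times all polynomials. The proof
of Theorem \ref{T2} shows that the exact levels are the lowest ones of their parity.

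\subsection{Cubic and Quartic Potential Functions on the Line}

Case $(a1)$ contains two new families that preserve all the polynomials of degree at most
$M$. With $\re a_j>0$ they are
\begin{align}
&V=-i\prod_{j=1}^3(a_j+ix),\quad\alpha=-M(M-1+2s)x,\quad
\phi_0=e^{\pi x/2}\prod_{j=1}^3|\Gamma(a_j+ix)|,\\
&V=(b-ix)\prod_{j=1}^3(a_j+ix),\qquad \re b=\sum_{j=1}^3\re a_j+M-1 .
\end{align}
For the second, $\alpha$ and $\phi_0^2$ are given by \eqref{Pa} and \eqref{wa}.

The additive deformation left open in \cite{S1} is
\[
V=ax^3+V_0,\qquad V_0=b+ix\ \ \mbox{or}\ \ (b+ix)(c+ix),\qquad
a\in\mathbb R\setminus\{0\},\quad b,c>0 .
\]
Here $\im V$ is a positive multiple of $x$, $V(0)>0$ and $V\sim ax^3$. So $V$ has no real
zero and $\arg V$ increases by $\pi$ along the real line. This means $\nu=1$. Since $v_3$
and $v_2$ are real, $\beta=\pi/2$ and $s=0$.

By \eqref{stir} below, $w_0$ behaves like $x^{-3}$ at $+\infty$ and is exponentially small
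at $-\infty$. Thus a nodeless, square integrable pseudo ground state exists. However,
subsection \ref{proof1} shows that every integrable $w$ satisfying \eqref{sym} on $\cT$
behaves like $|x|^{-3}$ at one end at least. Then $x\phi_0$ is not square integrable, and
this system is not admissible for any $M\ge1$.

\section{Hermiticity}\label{herm}

\subsection{Boundary Terms}

For two functions $f$ and $h$ put $C=hf_--h_-f$. Then
\begin{equation}
h\Ht f-f\Ht h=VC-V^*C_+ .\label{green}
\end{equation}
In $(b)$ and $(c)$ we extend $w$ to an even function, $2\pi$-periodic in $(c)$. Let $J$ be
$\mathbb R$ in $(a)$ and $(b)$, and one period in $(c)$. With $h=g^*$, condition
\eqref{sym} becomes
\begin{equation}
\int_J(VC-V^*C_+)\,w\,dx=0 .\label{sym2}
\end{equation}

Let $S$ be the strip $0\le\im x\le\gamma$ and put $F_0=Vw_0$. Explicitly,
\begin{align*}
(a)\quad&F_0=e^{2\beta(x-i/2)}\,
\frac{\prod_j\Gamma(1+a_j+ix)\Gamma(\bar a_j-ix)}
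{\prod_k\Gamma(b_k-ix)\Gamma(1+\bar b_k+ix)},\\
(b)\quad&F_0=\mbox{the same expression divided by }\Gamma(2+2ix)\Gamma(-2ix),\\
(c)\quad&F_0=z^{-\kappa}\,\frac{(q^2z^2,z^{-2};q)_\infty\prod_k(qb_kz,b_k/z;q)_\infty}
{\prod_j(qa_jz,a_j/z;q)_\infty}.
\end{align*}
These formulas show that $F_0$ is holomorphic on $S$ and has no zero in its interior. The
poles due to an exceptional $a_j$ are cancelled by the zeros of the parameter-free
factor. The formulas also give
\[
F_0(x+i\gamma)=\rho\,V^*w_0,\qquad \rho=1\ \mbox{ in }(a),(b),\qquad
\rho=q^\kappa z^{-2\kappa}\ \mbox{ in }(c).
\]

Now let $w=w_0R$, where $R$ is entire and $\rho R_+=R$. Then $F=Vw$ is holomorphic on $S$
and $F_+=V^*w$. Cauchy's theorem gives
\begin{equation}
\int_{-X}^X(VC-V^*C_+)\,w\,dx=i\int_0^\gamma\bigl[(FC)(-X+it)-(FC)(X+it)\bigr]dt .
\label{flux}
\end{equation}
This identity holds for $V$ of any degree.

The standard weight is of this form in $(a)$ and $(b)$. It is so in $(c)$ when
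$\kappa\ge0$, because $\vartheta_+=q^{-1/2}z\vartheta$. For the standard weight we have
\begin{equation}
F(x+i\gamma/2)\ge0,\qquad x\in\mathbb R .\label{mid}
\end{equation}
Indeed, on this line the gamma functions and $q$-products in $F_0$ form conjugate pairs,
and $z^{-1}\vartheta^2$ is a positive multiple of $\cos^2(x/2)$.

In $(a)$, Stirling's formula gives, uniformly in $S$ as $\re x\to\pm\infty$,
\begin{equation}
w_0\simeq(2\pi)^\nu(\pm x)^{2s-n}\,e^{2\beta x\mp\pi(\nu x+\tau)} .\label{stir}
\end{equation}
In $(b)$ we have $\beta=\tau=0$, and there is an extra factor $\pm x\,e^{\pm2\pi x}/\pi$.

\subsection{General Form of the Weight}

\begin{lemma}
Let $w\ge0$ be integrable and satisfy \eqref{sym} on $\cT$. Then $w=w_0R$ almost
everywhere, where $R$ is entire and $\rho R_+=R$. In $(a)$ and $(b)$, $R$ is a Laurent
polynomial in $e^{2\pi x}$.
\end{lemma}

\begin{proof}
{\em Step 1: continuation into the strip.} We use the test functions
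\[
\begin{array}{lll}
(a)&h=1/\cosh(x/2),&f=he^{-ikx},\quad k\in\mathbb R,\\
(b)&h=x^2/\cosh(x/2),&f=h\cos kx,\quad k\in\mathbb R,\\
(c)&h=\sin^2x,&f=h\cos kx,\quad k\in\mathbb Z.
\end{array}
\]
Put $G=hh_-$, $U_0=GVw$ and $U_1=G_+V^*w$. Since $h$ vanishes at the real poles of $V$,
both $U_0$ and $U_1$ lie in $L^1(J)$.

For $k\ne0$, $C$ is a non-zero multiple of $Ge^{-ikx}$ in $(a)$, and of
$G\sin k(x-i\gamma/2)$ in $(b)$ and $(c)$. In the latter two cases $U_1(x)=U_0(-x)$. In
all cases \eqref{sym2} becomes
\[
\hat U_0(k)=e^{k\gamma}\hat U_1(k),\qquad \hat U(k)=\int_JU(x)e^{-ikx}dx .
\]
This also holds at $k=0$, by continuity in $(a)$ and by symmetry otherwise.

Hence $|\hat U_0(k)|\le\mbox{const}\cdot\min(1,e^{k\gamma})$. The inverse Fourier
integral (or series) of $\hat U_0$ therefore defines a holomorphic function $\Phi$ in the
interior of $S$. The transform of $\Phi(\cdot+it)$ is
\[
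e^{-kt}\hat U_0=\frac{\sinh k(\gamma-t)}{\sinh k\gamma}\,\hat U_0
+\frac{\sinh kt}{\sinh k\gamma}\,\hat U_1 .
\]
So $\Phi$ is the Poisson integral for the strip with boundary data $U_0$ and $U_1$. In
particular $\Phi(\cdot+it)$ is bounded in $L^1(J)$, and it converges there to $U_0$ as
$t\to0$ and to $U_1$ as $t\to\gamma$.

{\em Step 2: continuation to the plane.} The function $R=\Phi/(GF_0)$ is holomorphic in
the interior of $S$. Away from the discrete set of zeros of $GF_0$, its boundary values
in $L^1_{\rm loc}$ are $w/w_0$ on the lower edge and $w/(\rho w_0)$ on the upper edge.
Extend $R$ by the rule $R=\rho R_+$. By Morera's theorem the extension is holomorphic
across the real axis, except at isolated points. Near such a point $x_0$, some
$(x-x_0)^pR$ is integrable over a disc, so the singularity is at most a pole.

On the real axis $w=w_0R$ is integrable, so it has no pole. The only real zeros of $w_0$
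are double zeros at those end points of $I$ where $Q\ne0$. Hence $R$ can have real poles
only at such points, and only if $w$ does not vanish there.

{\em Step 3: growth in $(a)$ and $(b)$.} By \eqref{stir}, $|GF_0|\ge e^{-c|x|}$ far out in
$S$, for some constant $c$. So $|R|e^{-c|x|}$ is integrable over that part of $S$. Expand
$R=\sum_mR_me^{2\pi mx}$ in the half plane $\re x>0$. For real $x>0$,
\[
|R_m|e^{2\pi mx}\le\int_0^1|R(x+it)|\,dt ,
\]
so $R_m=0$ when $2\pi m\ge c$. The same argument applies in $\re x<0$. Thus $R$ is a
rational function of $e^{2\pi x}$.

{\em Step 4: no poles at the end points.} If $R$ has a pole at an end point $x_0$, then
$F=Vw$ has a simple pole there. The product $FC$ is odd about $x_0+i\gamma/2$, so it has
equal residues at $x_0$ and $x_0+i\gamma$. Taking principal values on the two edges of
$S$, the left side of \eqref{sym2} equals
\[
2\pi i\sum_{x_0}C(x_0)\operatorname*{Res}_{x_0}F ,
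\]
provided that there is no contribution from infinity.

In $(b)$ take $h=e^{-x^2}$ and $f=x^2h$. By Step 3 infinity does not contribute, and
$C(0)\ne0$. In $(c)$ take $h=1$. The values of $\eta$ at $0$, $\pi$, $-i\gamma$ and
$\pi-i\gamma$ are distinct, so a polynomial $f$ can give $C(0)$ and $C(\pi)$ any
prescribed values. In both cases the residues must vanish. Hence $R$ is entire.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{proof1}

{\em Case $(c)$.} For any weight, $R\not\equiv0$ is holomorphic in $z\ne0$ and satisfies
$R(z/q)=q^{-\kappa}z^{2\kappa}R(z)$. By the argument principle it has $2\kappa$ zeros in a
fundamental annulus, so $\kappa\ge0$. Conversely, let $\kappa\ge0$ and take the standard
weight. The right side of \eqref{flux} with $X=\pi$ vanishes by periodicity.

\medskip
{\em Case $(a)$.} Let $m_1\le m_2$ be the extreme exponents of $e^{2\pi x}$ in $R$. By
\eqref{stir}, integrability of $w$ requires
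\[
-\pi\nu\le2\beta+2\pi m_1\le2\beta+2\pi m_2\le\pi\nu .
\]
Since $2|\beta|\le|2\beta+2\pi m|$ for every integer $m$, it follows that
$2|\beta|\le\pi\nu$. If this inequality is strict, $F_0$ decays exponentially. Then
\eqref{flux} with $w=w_0$ tends to zero on $\cV_\infty+\cT$. This is $(a1)$.

If equality holds, then $(\nu,\beta)$ is $(0,0)$ or $(1,\pi/2)$. In the first case $R$ is
constant. In the second, $m_1,m_2\in\{-1,0\}$. In both cases $w$ behaves like
$|x|^{2s-n}$ at one end at least. So $\cV_M$ is square integrable only if
\begin{equation}
2M+2s<n-1 ,\label{norm}
\end{equation}
and for $w=w_0$ this condition is also sufficient.

Take $w=w_0$. Then $F=O(|x|^{2s})$, so the boundary term vanishes whenever $f$ or $h$ lies
in $\cT$. For $f,h\in\cV_M$ we have $C=cx^{2M-2}+\cdots$, with $c\ne0$ for $h=x^M$ and
$f=x^{M-1}$. Hence $FC=O(|x|^{2M+2s-2})$. If $n\le3$, this tends to zero by \eqref{norm},
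and we obtain $(a2)$.

If $n=4$, then $\nu=0$ and $w$ must be a multiple of $w_0$. Also $s=1-M$, so \eqref{norm}
holds. Now $FC\to v_4c\,e^{\mp\pi\tau}$ at the two ends. The two contributions to
\eqref{flux} cancel if and only if $\tau=0$. This is $(a3)$.

\medskip
{\em Case $(b)$.} Here $R$ is even. If its top exponent is $m\ge0$, then
\[
w\sim\mbox{const}\cdot x^{2s-n+1}e^{\pi(2m+2-\nu)x}\qquad(x\to\infty).
\]
So $\nu\ge2$. If $\nu\ge3$, then $F_0$ decays exponentially and $w_0$ is a weight. This is
$(b1)$.

If $\nu=2$, then $R$ is constant, and $\cV_M$ is square integrable exactly when
$4M+2s<n-2$. Terms involving $\cT$ vanish as before. For $f,h\in\cV_M$ we have
$C=cx^{4M-3}+\cdots$, with $c\ne0$ for $h=\eta^M$ and $f=\eta^{M-1}$. Hence
$FC=O(|x|^{4M+2s-4})$. If $n\le6$ this tends to zero, and we obtain $(b2)$.

If $n=8$, then $s=2-2M$, and $FC$ has a non-zero limit at $+\infty$ when $c\ne0$. As $FC$
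is odd about $i/2$, its limit at $-\infty$ is the opposite. The two contributions to
\eqref{flux} add up, so no weight exists. \qed

\subsection{Proof of Theorem \ref{T2}}

The weight decays exponentially or lives on a finite interval, so $\cV_\infty$ is dense in
$L^2(I,w\,dx)$. By \eqref{flux}, $\Ht$ is hermitian on $\cV_\infty$. In particular it is
diagonalisable on $\cV_M$, with real eigenvalues.

Suppose $f,h\in\cV_M$ are eigenfunctions with the same eigenvalue. By \eqref{green},
$FC=(FC)_+$. So $FC$ extends to a bounded entire function and is constant. The constant
is zero, by decay in $(a)$ and $(b)$, and because $C(i\gamma/2)=0$ in $(c)$. Then $f/h$ is
an $i\gamma$-periodic rational function of $\eta$, hence a constant. The eigenvalues are
therefore distinct.

Let $P$ be the eigenpolynomial for $\mathcal E_M$, chosen with real coefficients. Take
$f=Pu$ with $u\in\cV_\infty$. We factorise $\Ht-\mathcal E_M$ around $P$, as in Crum's
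construction \cite{OSCrum}. Formula \eqref{green} with $h=P$ gives
\[
w\,P\,(\Ht-\mathcal E_M)f=FC-(FC)_+,\qquad C=PP_-(u_--u).
\]
Multiply by $u^*$ and integrate over $J$. Move the contour up by $\gamma/2$ in the first
term and down by $\gamma/2$ in the second. With $\xi=x+i\gamma/2$ the result is
\begin{equation}
\int_J\bar f\,\bigl[(\Ht-\mathcal E_M)f\bigr]\,w\,dx
=\int_JF(\xi)\,|P(\xi)|^2\,|u(\xi)-u(\bar\xi)|^2\,dx\ \ge0 ,
\end{equation}
where the sign follows from \eqref{mid}. So the form of $\Ht-\mathcal E_M$ is non-negative
on $P\cV_\infty$, which has codimension at most $M$ in $\cV_\infty$.

Suppose the form were negative at some polynomial orthogonal to $\cV_M$. Together with the
eigenpolynomials for $\mathcal E_0,\dots,\mathcal E_{M-1}$, it would span a space of
dimension $M+1$ on which the form is negative definite. That space would meet
$P\cV_\infty$ non-trivially, which is impossible.

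Hence $\Ht\ge\mathcal E_M$ on the polynomials orthogonal to $\cV_M$. The operator is the
orthogonal sum of this part and of its restriction to $\cV_M$. The Friedrichs extension
preserves the sum and the lower bound. \qed

\medskip
For the Hamiltonian \eqref{V6}, the same proof applies with $\cV_M$ replaced by
$\mathcal W_N$, with $\cV_\infty$ replaced by the polynomials of the parity of $N$, and
with $u$ even.

\section{Summary and Comments}

We have listed all the hermitian QES difference Hamiltonians that preserve the
polynomials of degree at most $M\ge2$ in $x$, $x^2$ or $\cos x$, together with their
pseudo ground states. The largest members are the eight parameter systems, such as
\eqref{W8} and \eqref{AW8}. They have seven free parameters, against six and five in the
corresponding systems of \cite{S1}. A polynomial potential function can have degree six,
as in \eqref{V6}, but not degree five or more than six. In these three systems the
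exactly calculable levels are the lowest ones, within the given parity for \eqref{V6}.

The limits expected in \cite{S1} are correct when all the factors $a_j+ix$ have
$\re a_j>0$. Beyond those limits, invariance forces $s<0$, so some zero of $V$ must lie in
the lower half plane. The usual gamma function for such a zero would put poles in the
strip $S$. A reciprocal gamma function avoids them, but it grows exponentially.
Theorem \ref{T1} says exactly how many such factors the remaining ones can compensate.

Case $(a3)$ has a different character. Its wavefunctions decay only like a power, and
hermiticity holds because the boundary terms at $+\infty$ and $-\infty$ cancel. It
resembles a periodic problem of ordinary quantum mechanics.

Our results have three limits. The weights are functions, so measures with point masses
are not included. We do not claim essential self-adjointness, which is why Theorem
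\ref{T2} refers to the Friedrichs extension. The hyperbolic coordinates of \cite{OS} are
not treated. It would be interesting to extend the criterion to them and to the
multi-particle systems of \cite{OSmulti}.

\begin{thebibliography}{99}

\bibitem{Ush} A.\,G.~Ushveridze, {\em Quasi-Exactly Solvable Models in Quantum
Mechanics}, IOP, Bristol (1994).

\bibitem{turb} A.\,V.~Turbiner, ``Quasi-exactly-solvable problems and $sl(2)$ algebra,''
Commun. Math. Phys. {\bf 118} (1988) 467.

\bibitem{GKO} A.~Gonz\'alez-L\'opez, N.~Kamran and P.\,J.~Olver, ``Normalizability of
one-dimensional quasi-exactly solvable Schr\"odinger operators,'' Commun. Math. Phys.
{\bf 153} (1993) 117.

\bibitem{S1} R.~Sasaki, ``Quasi exactly solvable difference equations,'' arXiv:0708.0702.

\bibitem{S2} R.~Sasaki, ``New quasi exactly solvable difference equation,''
arXiv:0712.2616.

\bibitem{OSmulti} S.~Odake and R.~Sasaki, ``Multi-particle quasi exactly solvable
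difference equations,'' arXiv:0708.0716.

\bibitem{SYZ} R.~Sasaki, W.-L.~Yang and Y.-Z.~Zhang, ``Bethe ansatz solutions to quasi
exactly solvable difference equations,'' SIGMA {\bf 5} (2009) 104.

\bibitem{OS} S.~Odake and R.~Sasaki, ``Unified theory of exactly and quasi-exactly
solvable `discrete' quantum mechanics: I. Formalism,'' J. Math. Phys. {\bf 51} (2010)
083502.

\bibitem{WZ} P.\,B.~Wiegmann and A.\,V.~Zabrodin, ``Algebraization of difference
eigenvalue equations related to $U_q(sl_2)$,'' Nucl. Phys. {\bf B451} (1995) 699.

\bibitem{RR} E.~Rains and S.~Ruijsenaars, ``Difference operators of Sklyanin and van
Diejen type,'' arXiv:1203.0042.

\bibitem{GTVZ} J.~Gaboriaud, S.~Tsujimoto, L.~Vinet and A.~Zhedanov, ``Degenerate
Sklyanin algebras, Askey-Wilson polynomials and Heun operators,'' arXiv:2005.06961.

\bibitem{BTVZ} P.~Baseilhac, S.~Tsujimoto, L.~Vinet and A.~Zhedanov, ``The
Heun-Askey-Wilson algebra and the Heun operator of Askey-Wilson type,'' arXiv:1811.11407.

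\bibitem{TVZ} S.~Tsujimoto, L.~Vinet and A.~Zhedanov, ``Ruijsenaars-van Diejen-Takemura
Hamiltonians as rational Heun operators,'' arXiv:2603.15595.

\bibitem{Kom} Y.~Komori, ``Ruijsenaars' commuting difference operators and invariant
subspace spanned by theta functions,'' J. Math. Phys. {\bf 42} (2001) 4503.

\bibitem{Ner} Yu.\,A.~Neretin, ``Difference Sturm-Liouville problems in the imaginary
direction,'' arXiv:1104.1936.

\bibitem{EKRS} P.~Etingof, D.~Klyuev, E.~Rains and D.~Stryker, ``Twisted traces and
positive forms on quantized Kleinian singularities of type A,'' arXiv:2009.09437.

\bibitem{Kl} D.~Klyuev, ``Twisted traces and positive forms on generalized $q$-Weyl
algebras,'' arXiv:2105.12652; D.~Klyuev and J.~Vulakh, ``Positive traces on certain
SL(2) Coulomb branches,'' arXiv:2507.19447.

\bibitem{OSCrum} S.~Odake and R.~Sasaki, ``Crum's theorem for `discrete' quantum
mechanics,'' Prog. Theor. Phys. {\bf 122} (2009) 1067.

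\end{thebibliography}
\end{document}
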